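\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\newcommand{\ten}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Index, relative entropy and decoherence time]{Index, relative entropy and optimal decoherence time for von Neumann subalgebras}
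\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the logarithm of the Pimsner--Popa index $C$ of any normal conditional expectation is the maximal sandwiched $p$-R\'enyi relative entropy to the subalgebra, for all $1/2\le p\le\infty$. This answers questions of Gao, Junge and LaRacuente. We then find the optimal form of their application to self-adjoint quantum Markov semigroups with spectral gap $\la$. The worst decoherence time is $(1+o(1))\log C/(4\la)$, and we determine its dependence on the error as well. Relative entropy decays at rate at least $4\la/(2+\log C)$, and the constant $4$ is best possible.
\end{abstract}
\maketitle

\section{Introduction}

Pimsner and Popa \cite{PP} discovered that the Jones index \cite{Jones} of a II$_1$ subfactor is the best constant in an operator inequality. That constant is defined for every normal conditional expectation $E:\M\to\N$ by
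\[C(E)=\inf\{c>0 \mid x\le cE(x)\ \ \forall\, x\in\M_+\}\in[1,\infty].\]
Its complete version is $C_{cb}(E)=\sup_nC(\id_{M_n}\ten E)$. Gao, Junge and LaRacuente \cite{GJL} gave the index an entropic meaning. For trace preserving expectations of II$_1$ factors or finite dimensional algebras, they proved that $\log C(E)$ is the largest value of
\[D_p(\rho\|\N)=\inf_\si D_p(\rho\|\si\circ E),\qquad 1/2\le p\le\infty .\]
Here $D_p$ is the sandwiched R\'enyi relative entropy and $\si$ runs over the normal states of $\N$. They left open whether this holds for all finite von Neumann algebras, and whether the completely bounded version $D_{p,cb}(\M\|\N)$ of the maximum is independent of $p$.

Later work treats further classes. Longo and Witten \cite{LW} proved the case $p=1$ for infinite dimensional factors. Singh and Bergh \cite{SB} treated non-tracial expectations in finite dimensions, and Okayasu \cite{Oka} computed the maximal $f$-divergences between $\id$ and $E$ for finite index subfactors. Related duality formulas are in \cite{Hol,BGR}. Our first result needs no assumption on type, center, trace or finiteness of the index.

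\begin{thmx}[cf. Theorem \ref{index} and Corollary \ref{cb}]\label{A}
Let $E:\M\to\N$ be a normal conditional expectation between arbitrary von Neumann algebras. For $1/2\le p\le\infty$,
\[\log C(E)=\sup_\rho D_p(\rho\|\rho\circ E)=\sup_\rho D_p(\rho\|\N),\]
where $\rho$ runs over the normal states of $\M$. Moreover $D_{p,cb}(\M\|\N)=\log C_{cb}(E)$, and this quantity is additive under tensor products.
\end{thmx}

The proof is short, and it applies to any divergence satisfying data processing. The range of $p$ cannot be enlarged.

Most of our work concerns the application of the index in \cite{GJL}. Let $T_t=e^{-tA}$ be a self-adjoint quantum Markov semigroup on a finite von Neumann algebra $\M$, with spectral gap $\la$ and fixed point algebra $\N$. The decoherence time $t_{deco}(\eps)$ is the first time at which $\|T_t(\rho)-E(\rho)\|_1\le\eps$ for all densities $\rho$. The complete decoherence time $t_{c.deco}(\eps)$ requires the same for every $\id_{M_n}\ten T_t$. The estimate of \cite[Theorem B]{GJL} is
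\begin{equation}\label{old}
t_{c.deco}(\eps)\le\frac1\la\Big(2\log\frac2\eps+\frac12D_{2,cb}(\M\|\N)\Big).
\end{equation}
The same coefficient $1/2$ appears in the $\chi^2$ bound \cite{TKRWV} and in the textbook bound for reversible Markov chains. We show that the correct coefficient is $1/4$.

\begin{thmx}[cf. Theorems \ref{deco} and \ref{optimal}]\label{B}
Let $0<\eps\le1$ and $\ell=\log(4/\eps)$. Then
\[t_{deco}(\eps)\le\frac1{4\la}\Big(\sqrt{\ell}+\sqrt{\ell+\log C(E)}\Big)^2,\]
and the same holds for $t_{c.deco}(\eps)$ with $C_{cb}(E)$. As the index tends to infinity, these bounds are optimal up to a factor $1+o(1)$, uniformly in $\eps$.
\end{thmx}

This is never worse than \eqref{old}. It comes from the estimate
\[\|T_t-E:L_p(\M)\to L_p(\M)\|\le4e^{-4(p-1)\la t/p^2},\]
whose exponent is also optimal. Interpolation gives only the rate $2\la\min\{1/p,1-1/p\}$. See \cite{CGR,CPR} for earlier work on $L_p$ spectral gaps. The constant $4$ is a relative of Ledrappier's inequality between entropy and the bottom of the spectrum \cite{Led}, and we claim no priority in the commutative case.

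The decay of relative entropy is usually expressed by the modified logarithmic Sobolev inequality, $D(T_t(\rho)\|\N)\le e^{-\alpha t}D(\rho\|\N)$. In this normalization, Gao and Rouz\'e \cite{GR} proved $\alpha\ge\la/C(E)$. Gao, Junge, LaRacuente and Li \cite{GJLL} obtained $\alpha\ge\la/\log(10C_{cb}(E))$, and Gao and Guo \cite{GG} obtained the same order in finite dimensions without symmetry. The best constant we know of is due to Liu, Wan and Wu \cite{LWW}. For finite index inclusions of finite factors, and without symmetry, they proved $\alpha\ge2\la/(\log[\M:\N]+2.382)$.

For classical reversible chains, the logarithmic Sobolev inequality of Diaconis and Saloff-Coste \cite{DSC} gives $\alpha\ge4\la/(2+\log C(E))$. That argument does not extend, since the $L_2$ logarithmic Sobolev inequality fails for non-primitive quantum semigroups \cite{BR,GJLL}. We prove that its conclusion holds nevertheless.

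\begin{thmx}[cf. Theorems \ref{mlsi} and \ref{optimal}]\label{C}
For every density $\rho$ with $L=D_\infty(\rho\|E(\rho))<\infty$,
\[D(T_t(\rho)\|\N)\le\exp\Big(-\frac{4\la t}{2+L}\Big)D(\rho\|\N).\]
In particular $\alpha\ge4\la/(2+\log C(E))$, and the complete inequality holds with $C_{cb}(E)$. The rate $4\la/(2+L)$ is asymptotically optimal both as $L\to0$ and as $L\to\infty$.
\end{thmx}

The main new ingredient is the inequality $D(\rho\|T_t(\rho))\le\frac t4I(\rho)$, where $I$ is the Fisher information. Theorems \ref{B} and \ref{C} also hold for GNS-symmetric semigroups on $\si$-finite von Neumann algebras.

Section 2 collects facts on relative entropy, and Section 3 proves Theorem \ref{A}. Section 4 proves Theorems \ref{B} and \ref{C}. The appendix contains the approximation arguments and the GNS-symmetric case.

\section{Relative entropy}

\subsection{Divergences}
We write $S(\M)$ for the normal states of $\M$, and $1/p+1/p'=1$. By a \emph{divergence} we mean a function $\D$ of pairs of normal states on von Neumann algebras such that
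\[\D(\rho\circ\Phi\|\si\circ\Phi)\le\D(\rho\|\si)\]
for all normal unital completely positive (UCP) maps $\Phi$. The sandwiched R\'enyi relative entropies $D_p$, $1/2\le p\le\infty$, are divergences. They increase with $p$ and take their classical values on $\C^2$ \cite{BST,Jen1,Jen2}. Here $D_1=D$ is the Umegaki--Araki relative entropy, which is lower semicontinuous in norm \cite{OP}, and $D_\infty(\rho\|\si)=\log\inf\{c\mid\rho\le c\si\}$.

\subsection{Relative entropy to a subalgebra}
Suppose that $\M$ has a faithful normal tracial state $\tau$ and that $E$ preserves $\tau$. We identify normal states with their densities, so that $\rho\circ E$ corresponds to $E(\rho)$. Then $D(\rho\|\N)=D(\rho\|E(\rho))$. For $1<p<\infty$, the amalgamated $L_p$-norm of \cite{JP} is
\[\|x\|_{L_1^p}=\inf\{\|a\|_{2p'}\|y\|_p\|b\|_{2p'}\mid x=ayb,\ a,b\in L_{2p'}(\N),\ y\in L_p(\M)\}.\]
It dominates $\|x\|_1$ and agrees with it on $L_1(\N)$. By \cite[Section 2.3]{GJL},
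\begin{equation}\label{amalg}
D_p(\rho\|\N)=p'\log\|\rho\|_{L_1^p}.
\end{equation}

\subsection{An integral representation}\label{bkm}
On a Hilbert $\M$-bimodule, denote the left and right actions of $u\in\M$ by $\LL_u$ and $\RR_u$. For $0\le\theta\le1$ and $u$ positive and invertible, put
\[m_\theta(u)=\theta\LL_u+(1-\theta)\RR_u,\qquad J_u=\int_0^1m_\theta(u)^{-1}d\theta=\frac{\log\LL_u-\log\RR_u}{\LL_u-\RR_u}.\]
On $L_2(\M)$, the positive operator $J_u$ is the derivative of $\log$ at $u$, and $J_uu=1$.

Let $\rho,\si\in\M$ be invertible densities with $\rho\le e^L\si$. We write $X=\rho-\si$ and define
\begin{align}
B_\theta&=m_\theta(\si)^{-1/2}m_\theta(\rho)m_\theta(\si)^{-1/2},\notag\\
h&=\frac1{2\pi}\int_0^\infty\Big(\log\frac{\rho+r\si}{1+r}-\log\si\Big)\frac{dr}{\sqrt r}.\label{defh}
\end{align}
Then $B_\theta$ is invertible and $0\le B_\theta\le e^L$. The integral converges in $\M$. If $\rho$ and $\si$ commute then $h=\sqrt{\rho/\si}-1$, because
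\begin{equation}\label{sqrt}
\frac1{2\pi}\int_0^\infty\frac{dr}{(x+r)\sqrt r}=\frac1{2\sqrt x},\qquad
\frac1{2\pi}\int_0^\infty\log\frac{x+r}{1+r}\,\frac{dr}{\sqrt r}=\sqrt x-1 .
\end{equation}

\begin{lemma}\label{measure}
There is a positive measure $\nu$ on $(0,e^L]$, of total mass $\chi=\lan X,J_\si X\ran$, such that
\[D(\rho\|\si)=\int\psi\,d\nu,\qquad\tau(Xh)=\int\frac{d\nu(x)}{1+\sqrt x},\qquad\text{where }\ \psi(x)=\frac{x\log x-x+1}{(x-1)^2}.\]
\end{lemma}
\begin{proof}
Let $\nu$ be the average over $\theta$ of the spectral measure of $B_\theta$ at the vector $m_\theta(\si)^{-1/2}X\in L_2(\M)$. Put $\rho_s=\si+sX$ and $f(s)=D(\rho_s\|\si)$. Then $f(0)=f'(0)=0$. Since $m_\theta(\rho_s)=m_\theta(\si)^{1/2}(1-s+sB_\theta)m_\theta(\si)^{1/2}$,
\[f''(s)=\lan X,J_{\rho_s}X\ran=\int\frac{d\nu(x)}{1-s+sx}.\]
The first identity is $f(1)=\int_0^1(1-s)f''(s)\,ds$, as in \cite[Lemma 2.2]{GR}. Also
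\[\tau\big(X(\log\rho_s-\log\si)\big)=f'(s)=\int\frac{\log(1-s+sx)}{x-1}\,d\nu(x).\]
Taking $s=1/(1+r)$ and using \eqref{sqrt} gives the second identity.
\end{proof}

\section{Maximal relative entropy}

In this section $E:\M\to\N$ is any normal conditional expectation onto a unital von Neumann subalgebra. The obstacle identified in \cite{GJL} is the following equality, proved in \cite{PP} for II$_1$ factors and finite dimensional algebras. It holds in general by a standard conjugation argument from the theory of finite index expectations (compare \cite{Popa,FK}).

\begin{lemma}\label{key}
$C(E)^{-1}=\inf\{\|E(e)\|\mid e\in\M\text{ a nonzero projection}\}$.
\end{lemma}
\begin{proof}
Let $\mu$ be the infimum. If $e\le cE(e)$ then $1\le c\|E(e)\|$, so $\mu\ge C(E)^{-1}$. Conversely, take a nonzero $x\in\M_+$ and $\delta>0$, and put
\[y=(E(x)+\delta)^{-1/2}x(E(x)+\delta)^{-1/2}.\]
The bimodule property gives $E(y)\le1$. For $0<r<\|y\|$, the spectral projection $e=1_{(r,\infty)}(y)$ is nonzero and $re\le y$. Hence $r\mu\le r\|E(e)\|\le1$. It follows that $\mu y\le1$, that is, $\mu x\le E(x)+\delta$. Now let $\delta\to0$.
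\end{proof}

For a divergence $\D$ and $0\le r\le1$, let $d(r)=\D((1,0)\|(r,1-r))$, computed on $\C^2$. This function is non-increasing. Indeed, a stochastic map fixing $(1,0)$ can raise $r$ to any larger value.

\begin{theorem}\label{index}
Let $\D$ be a divergence for which $d$ is right continuous, with values in the extended real line. Then
\[\sup_{\rho\in S(\M)}\D(\rho\|\rho\circ E)=\sup_{\rho\in S(\M)}\inf_{\si\in S(\N)}\D(\rho\|\si\circ E)=d\big(C(E)^{-1}\big).\]
In particular, for $\D=D_p$ and $1/2\le p\le\infty$, both suprema equal $\log C(E)$.
\end{theorem}
\begin{proof}
Put $r=C(E)^{-1}$. For $\rho\in S(\M)$ we have $\rho\circ E\ge r\rho$, so $\rho\circ E=r\rho+(1-r)\omega$ with $\omega\in S(\M)$. Data processing for the UCP map $x\mapsto(\rho(x),\omega(x))$ gives $\D(\rho\|\rho\circ E)\le d(r)$. The second supremum is at most the first, by taking $\si=\rho|_\N$.

For the lower bound, let $e$ be a nonzero projection and choose $\rho\in S(\M)$ with $\rho(e)=1$. Apply data processing to $(a,b)\mapsto ae+b(1-e)$. For every $\si\in S(\N)$ this gives
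\[\D(\rho\|\si\circ E)\ge d\big(\si(E(e))\big)\ge d(\|E(e)\|).\]
Lemma \ref{key} and right continuity finish the proof. For $D_p$ we have $d(r)=-\log r$.
\end{proof}

For instance, the trace distance gives $\sup_\rho\|\rho-\rho\circ E\|=2(1-C(E)^{-1})$.

\begin{exam}
The second equality fails for every $0<p<1/2$. Let $\N$ be the diagonal of $M_n$, $n\ge2$, so that $C(E)=n$. Every density matrix $\rho$ has a diagonal entry $\rho_{ii}\ge1/n$. Letting $\si\to e_{ii}$ in
\[D_p(\rho\|\si)=\tfrac1{p-1}\log\mathrm{Tr}\big[(\si^{\frac{1-p}{2p}}\rho\,\si^{\frac{1-p}{2p}})^p\big]\]
gives $D_p(\rho\|\N)\le\frac p{1-p}\log n<\log n$.
\end{exam}

As in \cite{GJL}, let $D_p(\M\|\N)=\sup_\rho D_p(\rho\|\N)$ and $D_{p,cb}(\M\|\N)=\sup_nD_p(M_n(\M)\|M_n(\N))$. Additivity was proved there for finite algebras and $p=1,\infty$.

\begin{cor}\label{cb}
Let $1/2\le p\le\infty$.
\begin{enumerate}
\item[i)] $D_{p,cb}(\M\|\N)=\log C_{cb}(E)=\sup_\R D_p(\R\ten\M\|\R\ten\N)$, where $\R$ runs over all von Neumann algebras.
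\item[ii)] $D_{p,cb}(\M_1\ten\M_2\|\N_1\ten\N_2)=D_{p,cb}(\M_1\|\N_1)+D_{p,cb}(\M_2\|\N_2)$.
\end{enumerate}
\end{cor}
\begin{proof}
If $c=C_{cb}(E)<\infty$, then $cE-\id$ is normal and completely positive. Hence $C(\id_\R\ten E)\le c$ for all $\R$, and i) follows from Theorem \ref{index}. If $c_i=C_{cb}(E_i)<\infty$, then
\[c_1c_2E_1\ten E_2-\id=(c_1E_1-\id)\ten c_2E_2+\id\ten(c_2E_2-\id)\]
is completely positive. So $C_{cb}(E_1\ten E_2)\le c_1c_2$. The reverse inequality, also for infinite indices, follows by applying Lemma \ref{key} to products $e_1\ten e_2$ of projections $e_i\in M_{n_i}(\M_i)$.
\end{proof}

\section{Optimal decoherence time}

Let $\M$ have a faithful normal tracial state $\tau$. A self-adjoint quantum Markov semigroup is a weak$^*$ continuous semigroup $T_t=e^{-tA}$ of normal UCP maps with $\tau(T_t(x)y)=\tau(xT_t(y))$. Its fixed point algebra $\N$ equals the common multiplicative domain \cite[Section 4]{GJL}. So $T_t$ is an $\N$-bimodule map, and $T_tE=ET_t=E$ for the trace preserving expectation $E$ onto $\N$. Throughout we assume a $\la$-spectral gap, $\la>0$:
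\[\|T_t-E:L_2(\M)\to L_2(\M)\|\le e^{-\la t}.\]
This property passes to $\id_\R\ten T_t$ for every tracial algebra $\R$.

We call $A$ \emph{elementary} if $A=\kappa(\id-\Phi)$ with $\kappa>0$ and $\Phi$ a self-adjoint normal UCP map. Appendix \ref{approx} reduces our decay estimates to this case, where the derivation of \cite{CS} is explicit. Let $H$ be the Hilbert $\M$-bimodule obtained from the algebraic tensor product $\M\odot\M$ and the form $\lan a\ten b,c\ten d\ran=\tau(b^*\Phi(a^*c)d)$. Put $\xi=1\ten1$ and $\partial x=\sqrt{\kappa/2}\,(x\xi-\xi x)$. Expanding the inner product gives
\begin{equation}\label{der}
\lan\partial x,\partial y\ran=\tau(x^*Ay).
\end{equation}
Thus $\partial$ is a derivation, bounded on $L_2(\M)$ and vanishing on $\N$. In particular it is an $\N$-bimodule map. For self-adjoint $x$ and continuous $f$,
\begin{equation}\label{chain}
\partial f(x)=\sqrt{\kappa/2}\,\big(f(\LL_x)-f(\RR_x)\big)\xi .
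\end{equation}

\subsection{Spectral gap on $L_p$}
Write $x^{\{r\}}=\mathrm{sgn}(x)|x|^r$. We control $E(x^{\{q/2\}})$ by the conditional square function $E(x^2)$, in the spirit of the noncommutative Rosenthal inequality \cite{JX}. The passage to a scalar random variable is the device of Nussbaum and Szko\l a \cite{NS}.

\begin{lemma}\label{moment}
Let $q>2$ and $x=x^*\in\M$ with $E(x)=0$. Put $F=\|x\|_q^q$, $V=\|E(x^2)\|_{q/2}^{q/2}$ and $\gamma=2/(q-2)$. Then
\[\|E(x^{\{q/2\}})\|_2^2\le\begin{cases}\frac12(q-2)^2V,&q\le4,\\ V^\gamma F^{1-\gamma},&q\ge4.\end{cases}\]
\end{lemma}
\begin{proof}
Let $r=q/2$ and assume $E(x^{\{r\}})\ne0$. Define $b=b^*\in\N$ by $b^{\{r\}}=E(x^{\{r\}})/\|E(x^{\{r\}})\|_2$, so that $\tau(|b|^q)=1$. Let $m$ be the joint spectral measure of $(\LL_x,\RR_b)$ at $1\in L_2(\M)$. Thus $\tau(f(x)g(b))=\int f(s)g(t)\,dm(s,t)$. Under the probability measure $|t|^qdm$, the variable $Z=s/t$ satisfies
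\begin{gather*}
\EE Z^{\{r\}}=\tau(x^{\{r\}}b^{\{r\}})=\|E(x^{\{r\}})\|_2,\qquad\EE Z=\tau(xb^{\{q-1\}})=0,\\
\EE Z^2=\tau(E(x^2)|b|^{q-2})\le V^{1/r},\qquad\EE|Z|^q\le F .
\end{gather*}
For $q\ge4$, H\"older's inequality gives $\EE|Z|^r\le(\EE Z^2)^a(\EE|Z|^q)^{1-a}$ with $a=r/(q-2)$. Squaring proves the claim.

For $q\le4$ we use $|z^{\{r\}}-z|\le(r-1)(z^2+e^{-1})$. When $|z|\ge1$, this follows from the convexity of $r\mapsto|z|^r$ on $[1,2]$. When $|z|\le1$, it follows from $1-|z|^{r-1}\le(r-1)\log(1/|z|)$. Apply it to $Z/(\EE Z^2)^{1/2}$. Since $\EE Z=0$ and $1+e^{-1}<\sqrt2$, we get $\EE Z^{\{r\}}\le\sqrt2(r-1)V^{1/2}$.
\end{proof}

\begin{theorem}\label{lp}
For $1<p<\infty$ and $t\ge0$,
\[\|T_t-E:L_p(\M)\to L_p(\M)\|\le4\exp\Big(-\frac{4\la t}{pp'}\Big).\]
\end{theorem}
\begin{proof}
We may assume that $A$ is elementary and, by duality, that $p=q>2$. Let $0\ne x=x^*\in\M$ with $E(x)=0$. Put $x_t=T_t(x)$, and let $F(t)$ and $V(t)$ be the quantities of Lemma \ref{moment} for $x_t$.

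For $b\in\N$ we have $E(xb)=0$, so $\|x_tb\|_2\le e^{-\la t}\|xb\|_2$. This means $E(x_t^2)\le e^{-2\la t}E(x^2)$, and therefore
\begin{equation}\label{V}
V(t)\le e^{-q\la t}V(0)\le e^{-q\la t}F(0).
\end{equation}
For real $a,b$, the Cauchy--Schwarz inequality gives the Stroock--Varopoulos inequality \cite{Var}
\[(a-b)(a^{\{q-1\}}-b^{\{q-1\}})\ge\tfrac{4(q-1)}{q^2}(a^{\{q/2\}}-b^{\{q/2\}})^2 .\]
Apply it to the commuting pair $(\LL_{x_t},\RR_{x_t})$ and use \eqref{der}, \eqref{chain} and the spectral gap. With $c=4\la/q'$ we obtain
\[F'=-q\,\tau(x_t^{\{q-1\}}Ax_t)\le-\frac4{q'}\|\partial x_t^{\{q/2\}}\|^2\le-c\big(F-\|E(x_t^{\{q/2\}})\|_2^2\big).\]
Note that $q\la>c$ and $c/(q\la-c)=4(q-1)/(q-2)^2$.

If $q\le4$, Lemma \ref{moment} and \eqref{V} give $F'\le-cF+\frac c2(q-2)^2e^{-q\la t}F(0)$. Integrating,
\[F(t)\le(2q-1)e^{-ct}F(0).\]
If $q\ge4$, they give $(F^\gamma)'\le-c\gamma F^\gamma+c\gamma e^{-q\la\gamma t}F(0)^\gamma$. Integrating,
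\[F(t)\le\Big(1+\frac{4(q-1)}{(q-2)^2}\Big)^{1/\gamma}e^{-ct}F(0)=\Big(\frac q{q-2}\Big)^{q-2}e^{-ct}F(0)\le e^2e^{-ct}F(0).\]
Both constants are at most $2^q$, so $\|x_t\|_q\le2e^{-ct/q}\|x\|_q$. For general $x\in\M$, put $y=x-E(x)$ and apply this to $\id_{M_2}\ten T_t$ and $\left(\begin{smallmatrix}0&y\\y^*&0\end{smallmatrix}\right)$. Since $\|y\|_q\le2\|x\|_q$, the theorem follows.
\end{proof}

Put $G(L,\ell)=\frac14(\sqrt\ell+\sqrt{\ell+L})^2$, and note that $G(L,\ell)\le\ell+L/2$.

\begin{theorem}\label{deco}
Let $\rho$ be a density.
\begin{enumerate}
\item[i)] For $1<p<\infty$, let $\Delta_p=4\exp\big(\frac1{p'}D_p(\rho\|\N)-\frac{4\la t}{pp'}\big)$. Then
\[\|T_t(\rho)-E(\rho)\|_1\le\Delta_p,\qquad D(T_t(\rho)\|\N)\le p'\log(1+\Delta_p).\]
\item[ii)] If $D_2(\rho\|\N)\le L<4\la t$, then
\[\|T_t(\rho)-E(\rho)\|_1\le4\exp\Big(-\frac{(4\la t-L)^2}{16\la t}\Big).\]
\item[iii)] For $0<\eps\le1$ and $\ell=\log(4/\eps)$,
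\[\la t_{deco}(\eps)\le G(\log C(E),\ell),\qquad\la t_{c.deco}(\eps)\le G(\log C_{cb}(E),\ell).\]
\end{enumerate}
\end{theorem}
\begin{proof}
For a factorization $\rho=ayb$ as in the definition of $L_1^p$, we have $(T_t-E)(\rho)=a\,(T_t-E)(y)\,b$. So Theorem \ref{lp} and \eqref{amalg} give $\|T_t(\rho)-E(\rho)\|_{L_1^p}\le\Delta_p$. This bounds the trace norm. It also gives $\|T_t(\rho)\|_{L_1^p}\le1+\Delta_p$, and i) follows from $D\le D_p$.

For ii), choose $1/p'=(4\la t-L)/(8\la t)$. Then $1<p\le2$, so $D_p(\rho\|\N)\le L$. The bound in ii) equals $\eps$ when $\la t=G(L,\ell)$. Hence iii) follows from Theorem \ref{index}, applied to $E$ and to $\id_{M_n}\ten E$.
\end{proof}

\subsection{Modified logarithmic Sobolev inequality}
Let $A$ be elementary. For positive invertible $u\in\M$, \eqref{chain} gives $\partial\log u=J_u\partial u$. The Fisher information is therefore
\begin{equation}\label{fisher}
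I(u):=\tau(A(u)\log u)=\int_0^1\lan\partial u,m_\theta(u)^{-1}\partial u\ran\,d\theta .
\end{equation}
The entropy difference lemma of \cite{GJLL} yields $D(\rho\|T_t(\rho))\le tI(\rho)$, and its first inequality yields $\frac t2I(\rho)$, as used in \cite{LWW}. We gain a further factor $2$ from a noncommutative form of the Donsker--Varadhan inequality \cite{DV}.

\begin{lemma}\label{dv}
For positive invertible $\rho,u\in\M$ we have $\tau(\rho J_u(Au))\le\frac14I(\rho)$. Consequently $D(\rho\|T_t(\rho))\le\frac t4I(\rho)$ for every invertible density $\rho\in\M$.
\end{lemma}
\begin{proof}
Put $Z_\theta=m_\theta(u)^{-1}\partial u$. Differentiate both expressions \eqref{fisher} for $I(u+s\rho)$ at $s=0$. Since $m_\theta$ is linear,
\[\tau(A(\rho)\log u)+\tau(\rho J_u(Au))=\int_0^1\big(2\,\mathrm{Re}\lan\partial\rho,Z_\theta\ran-\lan Z_\theta,m_\theta(\rho)Z_\theta\ran\big)d\theta .\]
The first term on the left equals $\lan\partial\rho,\partial\log u\ran=\int_0^1\mathrm{Re}\lan\partial\rho,Z_\theta\ran d\theta$. Subtracting it and completing the square,
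\begin{align*}
\tau(\rho J_u(Au))&=\int_0^1\big(\mathrm{Re}\lan\partial\rho,Z_\theta\ran-\lan Z_\theta,m_\theta(\rho)Z_\theta\ran\big)d\theta\\
&\le\frac14\int_0^1\lan\partial\rho,m_\theta(\rho)^{-1}\partial\rho\ran d\theta=\frac14I(\rho).
\end{align*}
For $u_t=T_t(\rho)$ we have $\frac d{dt}D(\rho\|u_t)=\tau(\rho J_{u_t}(Au_t))$. Integrating gives the second assertion.
\end{proof}

Now let $\rho\in\M$ be an invertible density and $\si=E(\rho)$, with $\rho\le e^L\si$. We use $X,h,\nu,\chi$ from Section \ref{bkm}, and put $K=I(\rho)/(4\la)$. Since $\si\in\N$, the maps $A$, $T_t$ and $E$ commute with $J_\si$, and $\partial J_\si=J_\si\partial$. The next lemma replaces the classical step of applying the Poincar\'e inequality to $\sqrt\rho$.

\begin{lemma}\label{poincare}
$\displaystyle\int\frac{d\nu(x)}{1+\sqrt x}\le\sqrt{\chi K}$.
\end{lemma}
\begin{proof}
We have $\partial\log(\rho+r\si)=J_{\rho+r\si}\partial\rho$ and $\partial\log\si=0$. On the bimodule $H$,
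\[m_\theta(\rho+r\si)^{-1}=m_\theta(\si)^{-1/2}(B_\theta+r)^{-1}m_\theta(\si)^{-1/2}.\]
Hence \eqref{defh} and \eqref{sqrt} give
\[\partial h=\frac12\int_0^1m_\theta(\si)^{-1/2}B_\theta^{-1/2}m_\theta(\si)^{-1/2}\partial\rho\,d\theta .\]
Note that $\|B_\theta^{-1/2}m_\theta(\si)^{-1/2}\partial\rho\|^2=\lan\partial\rho,m_\theta(\rho)^{-1}\partial\rho\ran$. By the Cauchy--Schwarz inequality,
\[|\lan\zeta,\partial h\ran|^2\le\tfrac14\lan\zeta,J_\si\zeta\ran\,I(\rho)\qquad(\zeta\in H).\]
Take $\zeta=\partial A^{-1}X$, which is defined because $E(X)=0$. Then $\lan\zeta,\partial h\ran=\tau(Xh)$ and $\lan\zeta,J_\si\zeta\ran=\lan X,J_\si A^{-1}X\ran\le\chi/\la$. Now apply Lemma \ref{measure}.
\end{proof}

\begin{theorem}\label{mlsi}
Let $\rho$ be a density with $\rho\le e^LE(\rho)$. If $A$ is elementary and $\rho$ is bounded and invertible, then
\begin{equation}\label{ineq}
4\la\,D(\rho\|\N)\le(2+L)\,I(\rho).
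\end{equation}
For arbitrary $A$ and $\rho$,
\begin{equation}\label{decay}
D(T_t(\rho)\|\N)\le e^{-4\la t/(2+L)}D(\rho\|\N).
\end{equation}
\end{theorem}
\begin{proof}
We must show $D(\rho\|\si)\le(2+L)K$.

\emph{Case $L\ge1$.} Lemma \ref{poincare} gives $\chi/(1+e^{L/2})\le\sqrt{\chi K}$, so $\chi\le(1+e^{L/2})^2K$. As in \cite[Lemma 3.4]{LWW}, operator concavity gives $\log T_t(\rho)-\log\si\le J_\si T_t(X)$. Since $J_\si\si=1$ and $\tau(T_t(X))=0$,
\[D(\rho\|\si)-D(\rho\|T_t(\rho))\le\tau(\rho J_\si T_t(X))=\lan X,J_\si T_t(X)\ran\le e^{-\la t}\chi .\]
Together with Lemma \ref{dv}, this yields $D(\rho\|\si)\le\big(\la t+e^{-\la t}(1+e^{L/2})^2\big)K$. Choosing $\la t=2\log(1+e^{L/2})$, we get
\begin{equation}\label{large}
D(\rho\|\si)\le\big(L+1+2\log(1+e^{-L/2})\big)K .
\end{equation}
This is at most $(2+L)K$, because $1+e^{-1/2}<e^{1/2}$.

\emph{Case $L\le1$.} We claim that for $0<x\le e^L$ and $y=\sqrt x$,
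\begin{equation}\label{scalar}
\psi(x)\le(2+L)\Big(\frac1{1+y}-\frac14\Big)=(2+L)\frac{3-y}{4(1+y)} .
\end{equation}
For $x\le1$, the inequality $\log x\le2\frac{x-1}{x+1}$ is equivalent to $\psi(x)\le\frac1{1+x}$. Moreover
\[\frac{3-y}{2(1+y)}-\frac1{1+y^2}=\frac{(1-y)^3}{2(1+y)(1+y^2)}\ge0 .\]
For $x\ge1$, the inequality $\log x\le y-1/y$ is equivalent to $\psi(x)\le\frac1{1+y}$. As $L\ge2\log y$, it remains to check that $(1+\log y)(3-y)\ge2$ on $[1,\sqrt e]$. The left side is concave there, with endpoint values $2$ and $\frac32(3-\sqrt e)>2$. This proves \eqref{scalar}. By Lemmas \ref{measure} and \ref{poincare},
\[D(\rho\|\si)\le(2+L)\big(\sqrt{\chi K}-\chi/4\big)\le(2+L)K .\]

This proves \eqref{ineq}. Along the semigroup, $T_t(\rho)\le e^L\si$ and $\frac d{dt}D(T_t(\rho)\|\si)=-I(T_t(\rho))$. So Gr\"onwall's lemma gives \eqref{decay} for elementary $A$ and bounded invertible $\rho$. The general case is in Appendix \ref{approx}.
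\end{proof}

One may always take $L=\log C(E)$ when the index is finite. For $\id_\R\ten T_t$ one may take $L=\log C_{cb}(E)$, by Corollary \ref{cb}.

\subsection{Optimality}
Let $\Theta(L,\eps)$ be the supremum of $\la t_{deco}(\eps)$ over all self-adjoint semigroups with a $\la$-spectral gap and $\log C(E)\le L$. The examples below are commutative, so $C_{cb}(E)=C(E)$ and they serve for the complete versions too.

\begin{theorem}\label{optimal}
\begin{enumerate}
\item[i)] As $L\to\infty$, $\Theta(L,\eps)/G(L,\log\frac4\eps)\to1$ uniformly in $0<\eps\le1$.
\item[ii)] The exponent $4/(pp')$ in Theorem \ref{lp} cannot be increased for any $p$, even if the prefactor is enlarged.
\item[iii)] If $a,b\ge0$ and $\la D(\rho\|\N)\le(a+bL)I(\rho)$ holds in the generality of \eqref{ineq}, then $a\ge1/2$ and $b\ge1/4$. The condition $b\ge1/4$ is needed even for $L=\log C(E)$.
\end{enumerate}
\end{theorem}
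\begin{proof}
Fix $\delta>0$. Consider the chain on $\{0,\dots,n\}$ which steps down at rate $e^\delta$ and up at rate $e^{-\delta}$. It is reversible for $\pi_k\propto e^{-2\delta k}$, and $\log C(E)=\log(1/\pi_n)=2\delta n+O_\delta(1)$. The nonzero eigenvalues of its generator are
\[\la_j=2\cosh\delta-2\cos\frac{\pi j}{n+1},\qquad1\le j\le n .\]
So it has a $\la$-spectral gap with $\la=2\cosh\delta-2$.

Let $P_t$ be the transition kernel. By Cramer's rule for a tridiagonal matrix, the Laplace transform of $P_t(n,0)$ is a constant multiple of $z^{-1}\prod_j(z+\la_j)^{-1}$. This gives the known formula $P_t(n,0)=\pi_0\PP(W_n\le t)$, where $W_n$ is a sum of independent exponential variables with rates $\la_j$ (see \cite{DF}). For the density $\rho$ of the point mass at $n$,
\begin{equation}\label{sep}
\|T_t(\rho)-E(\rho)\|_1=\sum_k|P_t(n,k)-\pi_k|\ge(1-e^{-2\delta})\,\PP(W_n>t).
\end{equation}

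Let $0<\eta\le\delta$ and $s=2\cosh\delta-2\cosh\eta$. Tilting the law by $e^{sW_n}$ replaces $\delta$ by $\eta$ in the rates $\la_j$. We use
\[\frac1\pi\int_0^\pi\log(2\cosh\eta-2\cos\phi)\,d\phi=\eta,\qquad\frac1\pi\int_0^\pi\frac{d\phi}{2\cosh\eta-2\cos\phi}=\frac1{2\sinh\eta}.\]
The first formula shows that $\frac1n\log\EE e^{sW_n}\to\delta-\eta$. By the second and Chebyshev's inequality, $W_n/n\to1/(2\sinh\eta)$ in probability under the tilted law. Hence for $0<x<1/(2\sinh\eta)$,
\begin{equation}\label{ldp}
\liminf_n\frac1n\log\PP(W_n>xn)\ge\delta-\eta-\frac{\cosh\delta-\cosh\eta}{\sinh\eta}.
\end{equation}

i) The ratio is at most $1$ by Theorem \ref{deco}. Put $\ell=\log(4/\eps)$. It suffices to consider sequences with $L\to\infty$ and $\ell/L\to w\in[0,\infty]$.

If $w=\infty$, then $G(L,\ell)\sim\ell$, while the symmetric two-point chain has $\la t_{deco}(\eps)=\log(1/\eps)$. Otherwise $G(L,\ell)\sim L\,G(1,w)$. We take the largest $n$ with $\log C(E)\le L$, so that $L\sim2\delta n$.

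Suppose $0<w<\infty$. Choose $0<\beta<1$ with $w_\beta:=(1-\beta)^2/(4\beta)<w$, and let $\eta=\beta\delta$. The right side of \eqref{ldp}, divided by $2\delta$, tends to $-w_\beta$ as $\delta\to0$. So for small $\delta$ and large $L$, \eqref{sep} exceeds $\eps$ at $t=xn$. It follows that
\[\liminf\frac{\Theta(L,\eps)}L\ge\lim_{\delta\to0}\frac{2\cosh\delta-2}{4\delta\sinh\beta\delta}=\frac1{4\beta}=G(1,w_\beta).\]
Now let $w_\beta$ increase to $w$.

Suppose $w=0$. For $0<x<1/(2\sinh\delta)$, the case $\eta=\delta$ above shows that $P_{xn+1}(n,0)\to0$. We have $P_{xn+1}(n,0)\ge P_{xn}(n,k)P_1(k,0)$, and for fixed $k$ the last factor is bounded below uniformly in $n$. So $P_{xn}(n,k)\to0$ for each $k$. Since the measures $\pi$ are tight, the distance in \eqref{sep} tends to $2$ at $t=xn$. Thus $t_{deco}(\eps)\ge xn$ eventually, and letting $\delta\to0$ gives $\liminf\Theta(L,\eps)/L\ge1/4=G(1,0)$.

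ii) The case $p=2$ is clear, and by duality we may take $p<2$. A bound $c_0e^{-c\la t}$ in Theorem \ref{lp} would give $c\,\Theta(L,\eps)\le L/p'+\log(c_0/\eps)$, as in Theorem \ref{deco}. Take $\beta=2/p-1$ and $\ell=w_\beta L$. Then i) gives $c/(4\beta)\le(1-\beta)/2+w_\beta$. That is, $c\le1-\beta^2=4/(pp')$.

iii) On the symmetric two-point chain, $\rho=(1+s,1-s)$ has $D(\rho\|\N)\sim s^2/2$, $I(\rho)\sim\la s^2$ and $L\to0$ as $s\to0$. Hence $a\ge1/2$.

On the chain above, take $\rho_k\propto e^{(2\delta+\eta)k}$ with $\eta>0$. The law $\pi_k\rho_k$ is geometric and concentrated near $n$, so $D(\rho\|\N)=2\delta n+O_{\delta,\eta}(1)$. On the other hand,
\[I(\rho)=\sum_{k<n}\pi_ke^{-\delta}(\rho_{k+1}-\rho_k)\log\frac{\rho_{k+1}}{\rho_k}\le(2\delta+\eta)(e^{\delta+\eta}-e^{-\delta}).\]
Take $L=\log C(E)$, and let $n\to\infty$ and then $\eta\to0$. We get $b\ge(2\cosh\delta-2)/(4\delta\sinh\delta)$, which tends to $1/4$ as $\delta\to0$.
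\end{proof}

\begin{rem}
Symmetry is necessary for the coefficient $1/4$. Fix $0<r<1$. Let a chain on $\{0,\dots,n\}$ step down at rate $1$, and jump from $0$ to $k$ at rate $(1-r)r^k$ for $0<k<n$ and at rate $r^n$ for $k=n$. The measure $\pi_k\propto r^k$ is stationary, and
\[\mathrm{Re}\lan f,Af\ran\ge\frac{1-r}2\sum_k\pi_k|f_k-f_0|^2\ge\frac{1-r}2\mathrm{Var}_\pi(f).\]
So the $L_2$ decay holds with $\la=(1-r)/2$. Started at $n$, the chain needs time $(1-o(1))n$ to mix, while $\log C(E)\sim n\log(1/r)$. As $r\to1$, the ratio $\la n/\log C(E)$ tends to $1/2$.
\end{rem}

\begin{rem}
We have not determined the best function of $L$ in \eqref{ineq} at each finite $L$. By \eqref{large}, it is at most $L+1+o(1)$ for large $L$. We also do not claim that the prefactor $4$ in Theorems \ref{lp} and \ref{deco} is optimal.
\end{rem}

\appendix
\section{}

\subsection{Approximation}\label{approx}
For $s>0$, the generator $A_s=(\id-T_s)/s$ is elementary. By the spectral theorem it has the same expectation $E$ and a spectral gap $\la_s=(1-e^{-\la s})/s$, which tends to $\la$ as $s\to0$. Moreover $e^{-tA_s}x\to T_t(x)$ in $L_2(\M)$. For $x\in\M$ these elements are uniformly bounded, so they converge in every $L_p(\M)$ with $p<\infty$. Thus Theorem \ref{lp} passes to the limit. By lower semicontinuity, so does \eqref{decay} for bounded invertible $\rho$.

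For a general density with $\rho\le e^L\si$ and $\si=E(\rho)$, we truncate as in \cite[Theorem 3.5]{LWW}. For $k\ge2$ let $a_k=(1-1/k)^{1/2}1_{[0,k]}(\si)\in\N$, and put
\[\Psi_k(y)=a_kya_k+\tau((1-a_k^2)y)1 .\]
This map is completely positive and trace preserving, and it commutes with $E$. The density $\rho_k=\Psi_k(\rho)$ is bounded and invertible, and $\rho_k\le e^LE(\rho_k)$. By data processing, $D(\rho_k\|\N)\le D(\rho\|\N)$. Since $\rho_k\to\rho$ in $L_1(\M)$, lower semicontinuity gives \eqref{decay} for $\rho$.

\subsection{GNS-symmetric semigroups}
Let $\phi$ be a faithful normal state on a von Neumann algebra $\M$, and let $T_t$ be a quantum Markov semigroup with $\phi(T_t(x)y)=\phi(xT_t(y))$. Then $T_t$ commutes with the modular group $\si^\phi$, and there is a $\phi$-preserving expectation $E$ onto the fixed point algebra \cite[Section 4]{GJLL}. The $\la$-spectral gap is now taken in the norm $\phi(x^*x)^{1/2}$.

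\begin{theorem}
In this setting, Theorem \ref{deco} ii), iii) and the estimate \eqref{decay} hold for $\rho\in S(\M)$, with $\rho\circ T_t$ and $\rho\circ E$ in place of $T_t(\rho)$ and $E(\rho)$.
\end{theorem}
\begin{proof}
We use the Haagerup reduction, following \cite{GJLL}. Let $\Gamma$ be the discrete group of dyadic rationals and $\R=\M\rtimes_{\si^\phi}\Gamma$, with canonical unitaries $u_g$. Let $P:\R\to\M$ be the canonical expectation and $\hat\phi=\phi\circ P$. We need two facts from \cite[Sections 2 and 4]{HJX}.
\begin{enumerate}
\item[a)] The algebra $L(\Gamma)$ lies in the centralizer of $\hat\phi$. There are self-adjoint $b_k\in L(\Gamma)$ such that the centralizers $\R_k$ of $\phi_k=\hat\phi(e^{-b_k}\,\cdot\,)$ increase and have weak$^*$ dense union in $\R$.
\item[b)] A $\phi$-preserving normal UCP map $T$ commuting with $\si^\phi$ extends, by $\hat T(u_gx)=u_gT(x)$, to a normal UCP $L(\Gamma)$-bimodule map on $\R$. It satisfies $P\hat T=TP$ and $\hat T(\R_k)\subset\R_k$.
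\end{enumerate}
On $L_2(\R,\hat\phi)=\ell_2(\Gamma)\ten L_2(\M,\phi)$, the map $\hat T_t$ acts as $1\ten T_t$. Also $\phi_k(x^*y)=\hat\phi\big((xe^{-b_k/2})^*ye^{-b_k/2}\big)$. By the bimodule property, $\hat T_t$ is therefore self-adjoint on $\R_k$ for the trace $\phi_k|_{\R_k}$. It has a $\la$-spectral gap there, with expectation $\hat E|_{\R_k}$.

Apply the tracial results to $\rho_k=\rho\circ P|_{\R_k}$. By data processing, the relative entropies of $\rho_k$ that occur in the hypotheses and upper bounds are at most those of $\rho$. For $\omega_1,\omega_2\in S(\M)$, the norm distance and the relative entropy of the states $\omega_i\circ P|_{\R_k}$ converge to those of $\omega_1,\omega_2$. This follows from Kaplansky's density theorem and martingale convergence \cite[Corollary 5.12]{OP}. Letting $k\to\infty$ proves Theorem \ref{deco} ii) and \eqref{decay}. Part iii) then follows from Theorem \ref{index} as before.
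\end{proof}

\end{document}
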